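\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\VR}{\mathbf{VR}}
\newcommand{\vrcless}[2]{\mathbf{VR}_<(#1;#2)}
\newcommand{\vrcleq}[2]{\mathbf{VR}_\leq(#1;#2)}
\newcommand{\vrc}[2]{\mathbf{VR}(#1;#2)}
\newcommand{\Bx}{\mathbf{Box}}
\newcommand{\Sg}{\mathbf{Sgn}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
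\title{On Vietoris--Rips complexes of spheres at large scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Vietoris--Rips complex $\vrcless{X}{r}$ of a metric space $X$ consists of the finite subsets of $X$ of diameter less than $r$. For the circle these complexes are odd spheres up to homotopy, and they change at isolated scales. Adams, Bush, and Virk conjectured that for every round sphere $S^n$ they have the homotopy types of finite CW complexes, and that they change only along a sequence of critical scales. We disprove both conjectures. For every sufficiently large $n$ there is an $R_n<\pi$ such that, for all but countably many $R_n<r<\pi$, the complex $\vrcless{S^n}{r}$ has persistent homology classes in infinitely many dimensions. In particular, there is no subinterval of $(R_n,\pi)$ on which all inclusions are homotopy equivalences. The proof builds a self-similar box complex with homology in every dimension $k\ge2$, locates it in the fixed set of a group of isometries of $S^n$, and applies Smith theory.
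\end{abstract}
\maketitle

\section{Introduction}

Given a metric space $X$ and a scale $r>0$, the nonempty finite subsets of $X$ of diameter less than $r$ form the Vietoris--Rips complex $\vrcless{X}{r}$. Allowing diameter exactly $r$ gives $\vrcleq{X}{r}$, and we drop the subscript from statements that hold for both. A closed Riemannian manifold $M$ is recovered up to homotopy by these complexes at small scales, either from $M$ itself or from a dense sample \cite{Hausmann,Latschev}. At all scales, the persistent homology of denser and denser samples converges to that of $\vrc{M}{-}$ \cite{CDO}. It is a basic problem to describe this limit once $r$ is no longer small. Adamaszek, Adams, and Reddy \cite{AAR} took up this problem for ellipses, where a circle is followed by finite wedges of $2$-spheres; see also \cite{ACRTYY}.

The main test case is the unit sphere $S^n$ with its geodesic metric. Here is what is known.
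\begin{itemize}
\item[(i)] For the circle, $\vrcless{S^1}{r}\simeq S^{2l+1}$ when $\frac{2\pi l}{2l+1}<r\le\frac{2\pi(l+1)}{2l+3}$ \cite{AA}.
\item[(ii)] We have $\vrcless{S^n}{r}\simeq S^n$ for $r\le\arccos(\frac{-1}{n+1})$ \cite[Theorem~7.1]{LMO}. The transition at this scale is studied in \cite{Katz91,AAF,LMW}.
\item[(iii)] The connectivity of $\vrcless{S^n}{r}$ is finite for $r<\pi$, and it tends to infinity as $r\to\pi$ \cite{ABV}.
\item[(iv)] Building on work of Katz \cite{Katz89,Katz91}, M\'emoli and Wang \cite{MW} show that $\vrcless{S^n}{r}\hookrightarrow\vrcless{S^n}{t}$ is a homotopy equivalence unless $[r,t)$ contains the diameter of a finite configuration that is stationary for the diameter function. These stationary diameters form a countable set, which has accumulation points below $\pi$ when $n\ge2$. In each fixed positive dimension the barcode is finite.
\end{itemize}
These results suggest that $S^n$ behaves like a more intricate circle, and Adams, Bush, and Virk made this expectation precise. They conjectured that $\vrcless{S^n}{r}$ is homotopy equivalent to a finite CW complex for every $r$ \cite[Conjecture~7.3]{ABV}. They also conjectured that a sequence of critical scales divides $(0,\pi)$ into intervals on which all inclusions are homotopy equivalences \cite[Conjecture~1.4]{ABV}. We show that in high dimensions both statements fail throughout an interval of scales ending at $\pi$. Homology is taken with coefficients in $\F_2$.

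\vspace{2mm}
\noindent {\bf Main Theorem (Theorem~\ref{thm:main})} For every sufficiently large $n$ there are a number $R_n<\pi$ and a countable set $E_n$ with the following property. If $r\in(R_n,\pi)\setminus E_n$, then for infinitely many $k$ there are scales $s<r<t$ such that
\[ H_k(\vrcless{S^n}{s})\to H_k(\vrcless{S^n}{t}) \]
is nonzero. Consequently, for every such $r$,
\begin{itemize}
\item $\vrc{S^n}{r}$ has nonzero homology in infinitely many dimensions, and so it is not homotopy equivalent to any finite-dimensional CW complex;
\item for no $\tilde r\neq r$ is the inclusion between $\vrc{S^n}{r}$ and $\vrc{S^n}{\tilde r}$ a homotopy equivalence.
\end{itemize}
\vspace{2mm}

Thus the filtration of a high-dimensional sphere cannot be described by a list of intervals of constancy as in (i). By (iv), the theorem also shows that the stationary diameters, although countable, are dense in $(R_n,\pi)$. There is no conflict with the finiteness of the barcode in each dimension: the bars through $r$ become shorter as their dimension grows.

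Large Vietoris--Rips homology has been observed before. The complex $\vrcleq{S^1}{r}$ is an uncountable wedge of spheres at each critical scale \cite{AA}, and further examples appear in \cite{CDO}. Droz \cite{Droz} constructed a compact set $X\subseteq\R^4$ with $H_1(\vrcleq{X}{r})$ uncountably generated over a whole interval of scales. The examples of \cite{AA,Droz} concern a single dimension and rely on the $\le$ convention. Our classes persist on both sides of $r$, their dimensions are unbounded, and the space is a round sphere.

Since the classes persist, they are visible in samples. For the ellipse, specially chosen dense samples have arbitrarily large second Betti number at a fixed scale \cite{AAR}. For a high-dimensional sphere, no choice of dense sample keeps the homology bounded.

\vspace{2mm}
\noindent {\bf Secondary Theorem (Theorem~\ref{thm:samples})} Let $n$ and $r$ be as in the Main Theorem. For every $m$ there is an $\epsilon>0$ such that, for every $\epsilon$-dense subset $X\subseteq S^n$, the complex $\vrc{X}{r}$ has nonzero homology in at least $m$ different dimensions.
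\vspace{2mm}

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:smith} we use Smith theory to reduce the problem to configurations that are invariant under a group of isometries. Section~\ref{sec:box} contains the source of the homology, a self-similar complex defined by finitely many inequalities. In Section~\ref{sec:sign} we replace these inequalities by conditions on distances to reflected points. Section~\ref{sec:lemmas} supplies a group that enforces those conditions, and Section~\ref{sec:VR} assembles the proofs of the two theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Filtrations}
A \emph{filtration} $K$ is a family of simplicial complexes $K(r)$, indexed by an open interval, with $K(r)=\bigcup_{s<r}K(s)$ for all $r$. Let $\cW_d(K)$ be the set of scales $r$ for which $H_k(K(s))\to H_k(K(t))$ is nonzero for some $k\ge d$ and some $s<r<t$. The map remains nonzero if $s$ and $t$ are moved closer to $r$.

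\begin{definition}
A filtration $K$ is \emph{wild at} $r$ if $r\in\cW_d(K)$ for every $d$. It is \emph{wild on} an interval if it is wild at all but countably many points of that interval.
\end{definition}

\begin{lemma}\label{lem:countable}
There are only countably many $r\notin\cW_d(K)$ such that $H_k(K(r))\neq0$ for some $k\ge d$.
\end{lemma}

\begin{proof}
For such $r$ and $k$, a nonzero class in $H_k(K(r))$ comes from $K(q)$ for some rational $q<r$. Then $r$ is the supremum of those $t$ for which $H_k(K(q))\to H_k(K(t))$ is nonzero. So $r$ is determined by $(k,q)$.
\end{proof}

\subsection*{Dense subsets}
Suppose $X\subseteq S^n$ is \emph{$\epsilon$-dense}, so that some map $S^n\to X$ moves each point by at most $\epsilon$. If $s+2\epsilon<r<t$, then this map induces the first arrow in
\begin{equation}\label{eq:factor}
\vrc{S^n}{s}\to\vrc{X}{r}\hookrightarrow\vrc{S^n}{t}.
\end{equation}
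The composition is contiguous, and hence homotopic, to the inclusion. Taking $X$ finite shows that an inclusion between two different scales is zero on $H_k$ for all large $k$; compare \cite{CDO}.

\subsection*{Polyhedra}
We use Hoffman's error bound \cite{Hoffman}: if a finite system of linear inequalities in $\R^d$ has a nonempty solution set $P$, then the distance from any point to $P$ is at most a constant times the largest amount by which that point violates one of the inequalities.

\subsection*{Sign changes}
We identify subsets of a finite set $I$ with vectors in $\F_2^I$, so that $+$ denotes symmetric difference. For $L\subseteq I$, let $\varepsilon_L\colon\R^I\to\R^I$ negate the coordinates in $L$. With $|\cdot|$ the Euclidean norm, put
\begin{equation}\label{eq:D}
\begin{aligned}
D_L(y,y')=\tfrac14|y-\varepsilon_Ly'|^2&=\sum_{e\in L}y_ey'_e+\tfrac14|y-y'|^2\\
&=\tfrac14(|y|^2+|y'|^2)+\tfrac12\sum_{e\in L}y_ey'_e-\tfrac12\sum_{e\notin L}y_ey'_e.
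\end{aligned}
\end{equation}

\section{Invariant configurations}\label{sec:smith}

For a closed subgroup $G\subseteq O(n+1)$, let $\VR^G(r)$ be the complex of nonempty finite sets $\tau\subseteq S^n$ with $\diam(G\tau)<r$. Its vertices are the points whose orbits have diameter less than $r$. The trivial group gives the filtration $\VR=\vrcless{S^n}{-}$.

We call $G$ \emph{approximable} if for every $\epsilon>0$ it has a finite $2$-subgroup $G'$ such that each element of $G$ is within $\epsilon$ of an element of $G'$, uniformly as maps of $S^n$.

The next result is a persistent form of the classical Smith inequality \cite[Chapter~III]{Bredon}. Smith inequalities for barcodes have been used in symplectic topology \cite{Shelukhin}, and the rotation action on Vietoris--Rips thickenings of the circle is studied in \cite{ALMSD}.

\begin{proposition}\label{prop:smith}
Let $G$ be approximable. If $\VR^G$ is wild on an interval, then so is $\VR$.
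\end{proposition}

\begin{proof}
It suffices to show that $\cW_d(\VR^G)\setminus\cW_d(\VR)$ is countable for each $d$.

First let $G$ be finite, and let $N$ be a subgroup of index two. Let $Y_r$ be the order complex of the poset of nonempty finite $N$-invariant subsets of $S^n$ of diameter less than $r$. This is the barycentric subdivision of a complex whose vertices are $N$-orbits. The map $x\mapsto Nx$ is a homotopy equivalence from $\VR^N(r)$ to the latter complex, since any choice of orbit representatives is an inverse up to contiguity. The group $G/N$ acts on $Y_r$, and its fixed set $F_r$ is the order complex of the $G$-invariant subsets. Thus $Y_r\simeq\VR^N(r)$ and $F_r\simeq\VR^G(r)$, naturally in $r$.

Let $g$ generate $G/N$. The operator $1+g$ on the chain complex $C_*(Y_r)$ has kernel $(1+g)C_*(Y_r)\oplus C_*(F_r)$, and its image is isomorphic to the cellular chain complex of $(Y_r/G,F_r)$. This gives the exact Smith sequence
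\[ H_{k+1}(Y_r/G,F_r)\to H_k(Y_r/G,F_r)\oplus H_k(F_r)\to H_k(Y_r), \]
which is natural in $r$.

Let $r<t$, and choose a finite $G$-invariant $\epsilon$-dense set $X$ with $2\epsilon<t-r$. Put $f(\tau)=\{x\in X~|~d(x,\tau)\le\epsilon\}$. The relations $\tau\subseteq\tau\cup f(\tau)\supseteq f(\tau)$ give an equivariant homotopy from $Y_r\hookrightarrow Y_t$ to a map into a finite subcomplex. So $H_k(Y_r/G,F_r)\to H_k(Y_t/G,F_t)$ is zero for large $k$.

Now suppose that $H_k(Y_r)=0$ for all $k\ge d$. Then the first arrow of the Smith sequence is onto for $k\ge d$. By descending induction on $k$, the map from scale $r$ to scale $t$ vanishes on both $H_k(Y_r/G,F_r)$ and $H_k(F_r)$ for all $k\ge d$. As $t>r$ was arbitrary, $r\notin\cW_d(\VR^G)$. Lemma~\ref{lem:countable} now shows that $\cW_d(\VR^G)\setminus\cW_d(\VR^N)$ is countable. A nontrivial finite $2$-group has a subgroup of index two, so induction proves the claim for finite $2$-groups.

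In general, choose finite $2$-subgroups $G_j$ approximating $G$ to within $1/j$. For $s<r<t$ and large $j$ we have $r<t-2/j$ and
\[ \VR^G(s)\subseteq\VR^{G_j}(s)\subseteq\VR^{G_j}(t-2/j)\subseteq\VR^G(t). \]
Hence $\cW_d(\VR^G)\subseteq\bigcup_j\cW_d(\VR^{G_j})$, and the claim follows.
\end{proof}

\section{A self-similar box complex}\label{sec:box}

Let $\Omega\subseteq\R^3$ be a polytope with rational vertices. A \emph{root function} on $\Omega$ is a rational linear combination of functions $\sqrt{\ell}$, where each $\ell$ is an affine function with rational coefficients that is strictly positive on $\Omega$. A \emph{root kernel} is a finite sum of products $f(v)f'(v')$ of root functions.

\begin{definition}
Let $\cF$ be a finite set of root kernels, and let $\sigma>0$. The \emph{box complex} $\Bx(\sigma)$ has vertex set $\Omega\times\{A,B\}$. A nonempty finite set of vertices is a simplex if $F(v,v')+\sigma>0$ for all $F\in\cF$ and all its members $(v,A)$ and $(v',B)$.
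\end{definition}

We call $A$ and $B$ the two \emph{sides}. When the defining relation is symmetric, this is the box complex $B_0$ of a graph \cite{MZ}. The goal of this section is the following.

\begin{theorem}\label{thm:box}
There are $\Omega$, $\cF$, and $\sigma_0>0$ such that $H_k(\Bx(\sigma))\neq0$ for all $k\ge2$ and all $0<\sigma<\sigma_0$.
\end{theorem}

The idea is as follows. Each vertex has a size and a positive slack. We consider chains of vertices along which the size is roughly halved at each step. The slack may double at each step, less a cost set by a digit. For any given $\sigma$ we choose the digits greedily, so that the slack stays below a constant times the squared size. Such a chain leaves no room for an essentially new vertex, and this produces a cocycle. The use of digit expansions to fill an interval with critical values recalls Whitney's example \cite{Whitney}.

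\subsection{The construction}

Let $Z=\{(p,q)\in\R^2~|~0\le q\le p\}$. The \emph{size} of $z=(p,q)\in Z$ is $\|z\|=p$, and the \emph{slope} of $z\neq0$ is $q/p$.

A \emph{digit} is one of $0,1,\ldots,30$, and a \emph{symbol} is a digit or $*$. In numerical formulas $*$ counts as $0$. A \emph{type} is either a pair $(a,b)$ with $a$ a digit and $b$ a symbol, or the pair $(*,*)$. A type is \emph{terminal} if its second symbol is $*$. Assign to the types disjoint closed intervals of a common length $2\delta>0$, lying in $(\frac23,1)$ for terminal types and in $(0,\frac13)$ for the others. A point $z$ \emph{has} a given type if its slope is in the interior of the corresponding interval. In that case let $\dev(z)\in[0,1)$ be the distance from its slope to the midpoint, divided by $\delta$.

\begin{definition}
Let $z,z'\in Z$.
\begin{itemize}
\item The pair $(z,z')$ is a \emph{step} if $z$ has a type $(a,b)\neq(*,*)$, $z'$ has a type $(b,b')$, and $0.49<\|z'\|/\|z\|<0.51$. We then put
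\[ \dev(z,z')=\max\Bigl\{\dev(z),\ \dev(z'),\ 100\Bigl|\tfrac{\|z'\|}{\|z\|}-\tfrac12\Bigr|\Bigr\}. \]
\item The pair $(z,z')$ is a \emph{jump} if $\|z'\|<0.3\|z\|$ and $z$ has slope less than $\frac23$. A jump is \emph{long} if $\|z'\|\le0.27\|z\|$ and $z$ has slope at most $\frac13$.
\item The points $z$ and $z'$ \emph{clash} if neither $(z,z')$ nor $(z',z)$ is a step or a jump.
\end{itemize}
\end{definition}

Let $C=10^4$. Choose a continuous function $\gamma$ on $(Z\times Z)\setminus\{0\}$, invariant under positive scaling, such that
\begin{align*}
\gamma(z,z')&=C&&\mbox{if $z$ and $z'$ clash,}\\
\gamma(z,z')&=\gamma(z',z)=-C&&\mbox{if $(z,z')$ is a long jump,}\\
\gamma(z,z')&=\min\{C,\ b'-2+3C\,\dev(z,z')\}&&\mbox{if $(z,z')$ is a step and $z'$ has type $(b,b')$,}\\
\gamma(z',z)&=\min\{C,\ -C+3C\,\dev(z,z')\}&&\mbox{if $(z,z')$ is a step.}
\end{align*}
Such a function exists. Indeed, the steps, the jumps, and their reverses form four disjoint relatively open sets. The last two formulas equal $C$ near the boundary of the set of steps, and the long jumps form a closed set inside the jumps.

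Write $\mu=\max\{\|z\|,\|z'\|\}$ and $Z_\rho=\{z\in Z~|~\|z\|\le\rho\}$, and interpret $\gamma\mu^2$ as zero at the origin. We will use the functions
\[ \varphi(x)=\sqrt{1+x}-\sqrt{1-x}=x+O(x^3),\qquad \psi(x)=8-4\sqrt{1+x}-4\sqrt{1-x}=x^2+O(x^4). \]

\begin{lemma}\label{lem:approx}
For sufficiently small rational $\rho>0$ there are a maximum $c(z,z')$ of finitely many root kernels, and a maximum $g(z)\ge0$ of two root functions, such that for $z,z'\in Z_\rho$,
\begin{enumerate}
\item[(i)] $|c(z,z')-\gamma(z,z')\mu^2|\le\mu^2$, and
\item[(ii)] $g(z)>3\rho^2$ if $0.7\rho\le\|z\|\le0.8\rho$, while $g(z)=0$ if $\|z\|\le0.6\rho$ or $\|z\|=\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $c^*=\gamma\mu^2$ as a function of $\xi=(z,z')\in\R^4$, and let $\xi_0\in Z\times Z$ be a unit vector. For large $N$, the quadratic form
\[ \bigl(c^*(\xi_0)-\tfrac1{16}\bigr)|\xi|^2-N\bigl(|\xi|^2-(\xi\cdot\xi_0)^2\bigr) \]
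is less than $c^*$ at every unit vector of $Z\times Z$, and greater than $c^*-\frac18$ at those near $\xi_0$. We may perturb it to have rational coefficients. By compactness, the maximum of finitely many such forms is within $\frac18|\xi|^2\le\frac12\mu^2$ of $c^*$.

Each form is a rational combination of terms $\ell(z)\ell'(z')$, $\ell(z)^2$, and $\ell(z')^2$, with $\ell,\ell'\in\{p,q,p+q\}$. Replace these by $\varphi(\ell(z))\varphi(\ell'(z'))$, $\psi(\ell(z))$, and $\psi(\ell(z'))$. The error is $O(\mu^4)$, which gives (i) for small $\rho$.

For (ii), expand $8\rho^2-1000(p-0.75\rho)^2$, replace $p$ and $p^2$ by $\varphi(p)$ and $\psi(p)$, and take the maximum with $0$. The error is $O(\rho^4)$.
\end{proof}

Fix such a $\rho$, let $\Omega=Z_\rho\times[-\rho^2,\rho^2]$, and let $0<\sigma<\sigma_0:=\rho^2$. The \emph{slack} of $v=(z,u)\in\Omega$ is $e(v)=\varphi(u)+\sigma$. As $u$ varies, the slack ranges over an interval that contains $0$ in its interior and lies below $3\rho^2$. We write $v\sim v'$ if
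\[ e(v)>g(z),\qquad e(v')>g(z'),\qquad 2e(v)-e(v')>c(z,z'),\qquad 2e(v')-e(v)>c(z',z). \]
In each condition $\sigma$ occurs with coefficient one. So $v\sim v'$ is a conjunction of finitely many inequalities $F(v,v')+\sigma>0$, where the root kernels $F$ do not depend on $\sigma$. These kernels form $\cF$.

\subsection{Chains}

Fix $0<\sigma<\sigma_0$. For $v_i\in\Omega$ we write $z_i$ for its component in $Z_\rho$, and $e_i$ for its slack.

\begin{definition}
A \emph{chain} with \emph{word} $(b_1,\ldots,b_k)$ is a sequence $v_1,\ldots,v_k\in\Omega$ such that
\begin{itemize}
\item $\|z_1\|>0.8\rho$,
\item each $z_i$ has a type with second symbol $b_i$, and $e_i>g(z_i)$, and
\item for $i<k$, the pair $(z_i,z_{i+1})$ is a step and $2e_i-e_{i+1}>c(z_i,z_{i+1})$.
\end{itemize}
The chain is \emph{centered} if $\dev(z_k)=0$.
\end{definition}

\begin{lemma}\label{lem:greedy}
For each $m\ge3$ there are digits $b_1,\ldots,b_{m-2}$ such that chains with word $(b_1,\ldots,b_{m-2},*,*)$ exist, and every such chain satisfies $e_i\le1100\|z_i\|^2$ for all $i$.
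\end{lemma}

\begin{proof}
A centered chain of length $k$ whose last type is not $(*,*)$ extends to a centered chain by the symbol $*$. If $b_k$ is a digit, it also extends by the symbol $0$. Indeed, take $z_{k+1}$ of the required type with $\dev(z_k,z_{k+1})=0$, and take $e_{k+1}=e_k$. Then $c(z_k,z_{k+1})<0$ and $g(z_{k+1})=0$.

We choose digits inductively so that a centered chain with word $(b_1,\ldots,b_k)$ exists, and all chains with this word satisfy $e_i\le13\|z_i\|^2$ for all $i$. For $k=1$ take $b_1=0$. There is a centered chain with $\|z_1\|=\rho$, and every chain has $e_1<3\rho^2<5\|z_1\|^2$.

Given $b_1,\ldots,b_k$, let $b_{k+1}$ be the largest digit for which a centered chain with word $(b_1,\ldots,b_{k+1})$ exists. We have $b_{k+1}<30$, since the digit $30$ would give $c(z_k,z_{k+1})\ge27\|z_k\|^2>2e_k$. Suppose some chain with this word had $e_{k+1}>3\|z_k\|^2$. Replace $z_{k+1}$ by the point of the same size with type $(b_k,b_{k+1}+1)$ and $\dev=0$. This raises $\gamma(z_k,z_{k+1})$ by at most $1$, and hence raises $c(z_k,z_{k+1})$ by at most $3\|z_k\|^2$. Lowering $e_{k+1}$ by $3\|z_k\|^2$ therefore gives a centered chain with a larger last digit, a contradiction. So $e_{k+1}\le3\|z_k\|^2\le13\|z_{k+1}\|^2$.

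After $m-2$ digits, append $*$ twice. Along any step of a chain we have $e_{i+1}<2e_i+3\|z_i\|^2$. Hence the last two ratios $e_i/\|z_i\|^2$ are at most $29/0.49^2<121$ and $245/0.49^2<1100$.
\end{proof}

For the rest of this section we fix $m$, and all chains have the word given by Lemma~\ref{lem:greedy}.

\begin{lemma}\label{lem:clique}
If $v_1,\ldots,v_m$ is a chain, then $v_i\sim v_j$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Let $i<j$, so that $\mu=\|z_i\|$ and $0<e_i,e_j\le1100\mu^2$. If $j\ge i+2$, then the type of $z_i$ is not terminal and $\|z_j\|\le0.51^2\|z_i\|$. So $(z_i,z_j)$ is a long jump. Both $c(z_i,z_j)$ and $c(z_j,z_i)$ are then at most $(1-C)\mu^2$, and $v_i\sim v_j$.

If $j=i+1$, then $c(z_i,z_j)<2e_i\le2200\mu^2$ forces $3C\,\dev(z_i,z_j)<2203$. It follows that $c(z_j,z_i)\le(2204-C)\mu^2<2e_j-e_i$, which is the only inequality not already part of the definition of a chain.
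\end{proof}

\begin{lemma}\label{lem:replace}
Let $v_1,\ldots,v_m$ be a chain, and suppose $v\sim v_j$ for all $j$ of one parity. Then there is an index $i$ of the other parity such that replacing $v_i$ by $v$ gives a chain.
\end{lemma}

\begin{proof}
Write $v=(z,u)$, and call the indices $j$ of the given parity \emph{guards}. If $z$ clashed with $z_j$ for a guard $j$, we would have $c(z_j,z)\ge(C-1)\|z_j\|^2>2e_j-e(v)$, contrary to $v\sim v_j$. So $z$ and $z_j$ have different sizes, and they form a step or a jump when the larger is listed first. There are three cases. In each, the required inequalities on slacks follow from $v\sim v_j$.

Suppose $\|z_{i+1}\|<\|z\|<\|z_{i-1}\|$, where $i\pm1$ are guards. Since $\|z_{i+1}\|/\|z_{i-1}\|>0.49^2>0.3\cdot0.51$, both $(z_{i-1},z)$ and $(z,z_{i+1})$ are steps. So $z$ has the same type as $z_i$, and $v$ can replace $v_i$.

Suppose $\|z\|>\|z_j\|$ for the first guard $j\in\{1,2\}$. We have $\|z\|\le\rho$, $\|z_1\|>0.8\rho$, and $\|z_2\|>0.39\rho$. Hence $j=2$, the pair $(z,z_2)$ is a step, and $\|z\|>0.7\rho$. As $g(z)<e(v)<3\rho^2$, Lemma~\ref{lem:approx}(ii) gives $\|z\|>0.8\rho$. So $v$ can replace $v_1$.

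Finally, suppose $\|z\|<\|z_j\|$ for the last guard $j\in\{m-1,m\}$. The type of $z_j$ is terminal, so $(z_j,z)$ is not a jump and must be a step. This forces $j=m-1$, and $z$ has type $(*,*)$. So $v$ can replace $v_m$.
\end{proof}

\subsection{Cycles and cocycles}

A cross-polytopal cycle is nontrivial if one of its facets is a maximal simplex; see for example \cite{Kahle}. We use a variant of this familiar argument, with Lemma~\ref{lem:replace} in place of maximality.

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Let $m=k+1$. By Lemma~\ref{lem:clique}, each chain gives a $k$-simplex $\{(v_1,A),(v_2,B),(v_3,A),\ldots\}$ of $\Bx(\sigma)$, in which the sides alternate as the size decreases. Let $\theta$ be the cochain with value $1$ on these simplices and $0$ on all others.

Suppose a $(k+1)$-simplex consists of such a simplex and one more vertex, lying over $v\in\Omega$. By Lemma~\ref{lem:replace}, the new vertex can replace some $v_i$ on its own side. This gives a second face on which $\theta=1$. Any other face contains both $v$ and $v_i$, on the same side, with no vertex of the other side having size between theirs. So $\theta$ vanishes on it. Therefore $\theta$ is a cocycle.

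Now fix one chain. By Lemma~\ref{lem:clique}, each of the $2^m$ ways of assigning sides to $v_1,\ldots,v_m$ gives a simplex. The sum of these simplices is the boundary of a cross-polytope, and $\theta$ equals $1$ on exactly one of them. Hence $H_k(\Bx(\sigma))\neq0$.
\end{proof}

\section{Sign complexes}\label{sec:sign}

We now move the homology of the box complex onto a round sphere, where adjacency is defined by a family of sign changes. At this stage the family is not required to come from a group.

\begin{definition}\label{def:sign}
Let $\cL$ be a nonempty family of nonempty subsets of a finite set $I$. The \emph{sign complex} $\Sg(T)$ consists of the nonempty finite subsets $\tau$ of $\{y\in\R^I~|~|y|^2=T\}$ such that $D_L(y,y')>1$ for all $L\in\cL$ and all $y,y'\in\tau$, including $y=y'$. We put
\[ T_0=\min\{|y|^2~|~D_L(y,y)\ge1\mbox{ for all }L\in\cL\}. \]
\end{definition}

Identifying the spheres by radial projection makes $\Sg$ a filtration. Note that $D_L(y,y)=\sum_{e\in L}y_e^2$, and so $T_0\ge1$.

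\begin{theorem}\label{thm:sign}
There are $I$, $\cL$, and $s_0>0$ such that $I\in\cL$, $T_0<3$, and $\Sg$ is wild on $(T_0,T_0+s_0)$. The residue of $|I|$ modulo $4$ may be prescribed.
\end{theorem}

In this section it is convenient to replace the threshold $1$ in Definition~\ref{def:sign} by a number $M>0$, and to arrange that $T_0<3M$. Rescaling then gives the theorem as stated.

\subsection{The construction}

Take $\Omega$ and $\cF$ from Theorem~\ref{thm:box}. We add the zero kernel to $\cF$, which does not change $\Bx(\sigma)$ for $\sigma>0$. Define a finite set $J$ and rational affine maps $t^A,t^B\colon\Omega\to\R^J$ by listing their pairs of coordinates $(t^A_i,t^B_i)$:
\begin{itemize}
\item the constant pairs $(1,1)$, $(1,4)$, $(4,1)$, $(1,0)$, $(0,1)$, with indices $0$, $1$, $2$, $\alpha$, $\beta$ respectively;
\item a pair $(\ell,\ell')$ for each term $\sqrt{\ell(v)\ell'(v')}$ of each $F\in\cF$;
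\item three pairs $(\ell,\ell)$ of positive functions, chosen to make $t^A$ and $t^B$ injective;
\item one more pair of positive functions, chosen so that $\sum_it_i^A=\sum_it_i^B=S$ for a constant integer $S$.
\end{itemize}
Let $P_A=t^A(\Omega)$ and $P_B=t^B(\Omega)$, and let $P$ be the convex hull of their union. Then $P_A=P\cap\{t_\beta=0\}$ and $P_B=P\cap\{t_\alpha=0\}$. All coordinates other than $\alpha$ and $\beta$ are strictly positive on $P$. There is a finite set $\mathcal{B}\subseteq\Z^J$, containing $0$, with
\[ P=\Bigl\{t\in\R^J~\Big|~\sum_it_i=S\mbox{ and }b\cdot t\ge0\mbox{ for all }b\in\mathcal{B}\Bigr\}. \]

For $a\in\Z^J$ put $\langle t,t'\rangle_a=\sum_ia_i\sqrt{t_it_i'}$, and let $[i]\in\Z^J$ denote the $i$-th unit vector. We call $(t,t')$ a \emph{like pair} if both points lie in $P_A$ or both lie in $P_B$, and a \emph{mixed pair} if $t\in P_A$ and $t'\in P_B$.

Let $N\ge1$ clear the denominators of the coefficients of all kernels in $\cF$. For each $F\in\cF$ there is a vector $a^F\in\Z^J$ such that
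\[ a^F_\alpha=a^F_\beta=-1,\qquad\langle t^A(v),t^B(v')\rangle_{a^F}=NF(v,v'),\qquad\langle t,t'\rangle_{a^F}\ge0\mbox{ on like pairs.} \]
To obtain it, start from the coefficient vector of $NF$, subtract $[\alpha]+[\beta]$, and add a large multiple of $[1]+[2]-4[0]$. The last vector gives the value $1$ on like pairs and $0$ on mixed pairs.

We also use $a^\circ=2[0]-[1]-[\alpha]+2[\beta]$, which gives the value $0$ on all like and mixed pairs. If $t\in P_A$, $t''\in P$, and $\theta=t''_\beta$, then by strict concavity
\begin{equation}\label{eq:between}
\langle t,t''\rangle_{a^\circ}=2-\sqrt{1+3\theta}-\sqrt{1-\theta}<0\qquad\mbox{for }0<\theta<1.
\end{equation}
Let $\mathcal{A}=\{0,a^\circ\}\cup\{a^F~|~F\in\cF\}$.

Choose an integer $R$ larger than every $|b_i|$ with $b\in\mathcal{B}$, and a large integer $h>3R$. Put $M=(h-R)S$. The set $I$ consists of $2h$ \emph{copies} of each $i\in J$, together with up to three \emph{spare} elements that adjust $|I|$ modulo $4$. Distinguish one copy $\alpha^*$ of $\alpha$ and one copy $\beta^*$ of $\beta$. A set of copies has \emph{profile} $m\in\Z^J$ if it contains exactly $m_i$ copies of each $i$. Writing $\one$ for the all-ones vector, we define two kinds of sets of copies.
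\begin{itemize}
\item A \emph{support set} for $b\in\mathcal{B}$ is any set with profile $(h-R)\one+b$.
\item A \emph{kernel set} for $a\in\mathcal{A}$ is any set with profile $h\one+a-RS[0]$ that contains $\alpha^*$ and $\beta^*$.
\end{itemize}
We take $h$ so large that all entries of these profiles lie in $[2,2h-2]$. Let $\cL$ consist of all subsets of $I$ that contain a support set or a kernel set.

For $t\in P$, let $\sqrt t\in\R^I$ have entry $\sqrt{t_i}$ at each copy of $i$, and $0$ at the spare elements. If $L$ has profile $m$, then \eqref{eq:D} gives $D_L(\sqrt t,\sqrt{t'})=hS+\sum_i(m_i-h)\sqrt{t_it_i'}$. Therefore
\begin{equation}\label{eq:values}
D_L(\sqrt t,\sqrt{t'})-M=\begin{cases}
\frac12b\cdot(t+t')+\frac12\sum_i(R-b_i)\bigl(\sqrt{t_i}-\sqrt{t_i'}\bigr)^2&\mbox{if $L$ is a support set for $b$,}\\
\langle t,t'\rangle_a&\mbox{if $L$ is a kernel set for $a$.}
\end{cases}
\end{equation}
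Taking $t=t'\in P_A$ shows that $T_0\le2hS$. Averaging $D_L(y,y)\ge M$ over the support sets for $b=0$ gives the reverse inequality. So $T_0=2hS<3M$.

\subsection{Vertices and edges}

We now work in $\Sg(T_0+s)$ for small $s>0$. The constants in $O(\cdot)$ depend only on the data fixed above. For a vertex $y$, let $\bar t_i$ be the mean of $y_e^2$ over the copies $e\neq\beta^*$ of $i$, and put
\[ w=s-(y_{\beta^*}^2-\bar t_\beta). \]
Thus $w$ is the part of the excess $s$ that is not spent on the coordinate $\beta^*$.

\begin{lemma}\label{lem:vertex}
Let $y$ be a vertex of $\Sg(T_0+s)$.
\begin{enumerate}
\item[(i)] We have $0<w=O(s)$, $\sum_i\bar t_i=S+O(w)$, and $y_e^2=\bar t_i+O(w)$ for each copy $e\neq\beta^*$ of each $i$. Furthermore $\dist(\bar t,P_A)=O(w+\bar t_\beta)$.
\item[(ii)] There is a $t\in P$ with $y_e^2=(\sqrt t)_e^2+O(s)$ for all $e\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
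From $|y|^2=2hS+s$ we get $w=2h(\sum_i\bar t_i-S)+\sum_{e\ \mathrm{spare}}y_e^2$. The numbers $D_L(y,y)-M$ are positive. Their mean over the support sets for $b$ that avoid $\beta^*$ is
\[ (h-R)\Bigl(\sum_i\bar t_i-S\Bigr)+b\cdot\bar t. \]
For $b=0$ this shows that $0<\sum_i\bar t_i-S\le w$, and that each of the numbers being averaged is $O(w)$. Comparing two sets that differ by exchanging two copies of $i$ gives $y_e^2=\bar t_i+O(w)$. For general $b$ we obtain $b\cdot\bar t\ge-O(w)$, and Hoffman's bound gives the estimate for $\dist(\bar t,P_A)$.

The same argument without excluding $\beta^*$ has $s$ in place of $w$, and it proves (ii). Finally, (ii) implies $w=O(s)$.
\end{proof}

For a small $\eta>0$, we say that a vertex is \emph{near $A$} if it is at distance less than $\eta$ from some $\sqrt t$ with $t\in P_A$. For such a vertex define $\Pi(y)=(v,A)$, where $t^A(v)$ is the point of $P_A$ closest to $S\bar t/\sum_i\bar t_i$. Let $\omega\le\eta$ be the minimum of $|y_e|$ over the copies $e\neq\beta^*$ of $\beta$.

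For vertices $y'$ \emph{near $B$}, we define $\bar t'$, $w'$, $\omega'$, and $\Pi(y')=(v',B)$ in the same way, exchanging $A$ with $B$ and $\alpha$ with $\beta$. Lemma~\ref{lem:vertex} holds with the same exchanges. For small $\eta$, no vertex is near both sides.

The next lemma is the main estimate. Spending the excess on $\beta^*$ improves the inequalities for kernel sets by an amount of order $\sqrt s$. Any other use of it is far less effective, so no error term survives in the conclusion.

\begin{lemma}\label{lem:edge}
Let $\eta$ and $s$ be sufficiently small. If $y$ is near $A$, $y'$ is near $B$, and $y$ and $y'$ are adjacent in $\Sg(T_0+s)$, then
\[ NF(v,v')+\sqrt s+\tfrac s2>\tfrac14(\omega+\omega')\qquad\mbox{for all }F\in\cF. \]
\end{lemma}

\begin{proof}
Put $t=t^A(v)$, $t'=t^B(v')$, and $E=w+w'+\omega^2+\omega'^2$. By Lemma~\ref{lem:vertex}(i), both $\bar t_\beta$ and $\bar t'_\alpha$ are $O(E)$. Hence $|y_e|=\sqrt{t_i}+O(E)$ for copies of $i\neq\beta$, and $|y'_e|=\sqrt{t'_i}+O(E)$ for copies of $i\neq\alpha$.

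A kernel set for $a^F$ contains $\beta^*$ and $h-2$ of the other $2h-1$ copies of $\beta$. Choose such a set $L_0$ in which these are the copies with the smallest $|y_e|$. Choose its copies of $\alpha$ in the same way, using $y'$. Let $L=L_0\cup\{e~|~y_ey_e'<0\}\in\cL$. By \eqref{eq:D},
\[ M<D_L(y,y')\le hS+\tfrac s2+\tfrac12\sum_{e\in L_0}|y_ey'_e|-\tfrac12\sum_{e\notin L_0}|y_ey'_e|. \]
The spare elements contribute at most $0$. By \eqref{eq:values}, the term $hS$ and the copies of the indices $i\neq\alpha,\beta$ together contribute $M+NF(v,v')+O(E)$.

On the copies of $\beta$ we have $|y'_e|=1+O(E)$. Apart from $\beta^*$, there are three more copies outside $L_0$ than inside, and those outside have the larger values of $|y_e|$. The largest of these values is at least $\sqrt{\bar t_\beta}$, and the second largest is at least $\omega$. So the copies of $\beta$ contribute at most $\frac12(|y_{\beta^*}|-\sqrt{\bar t_\beta}-\omega)+O(E)$. Since $w=O(s)$, there is a constant $c_0>0$ with
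\[ |y_{\beta^*}|-\sqrt{\bar t_\beta}\le\sqrt{\max\{s-w,0\}}\le\sqrt s-\frac{c_0w}{\sqrt s}. \]
Treating $\alpha$ in the same way, we obtain
\[ 0<NF(v,v')+\sqrt s+\tfrac s2-\frac{c_0(w+w')}{2\sqrt s}-\tfrac12(\omega+\omega')+O(E). \]
For small $s$ the term involving $c_0$ absorbs $O(w+w')$. For small $\eta$ the error $O(\omega^2+\omega'^2)$ is at most $\frac14(\omega+\omega')$.
\end{proof}

Fix $\eta$ as in Lemma~\ref{lem:edge}, and smaller than every nonzero entry of $\sqrt t$ for $t\in P_A\cup P_B$.

\begin{lemma}\label{lem:trap}
Let $s$ be sufficiently small. If a simplex of $\Sg(T_0+s)$ has a vertex near $A$ and a vertex near $B$, then each of its vertices is near $A$ or near $B$.
\end{lemma}

\begin{proof}
Otherwise, along a sequence $s\to0$ there are triangles with one vertex near $A$, one near $B$, and one near neither. Pass to a convergent subsequence. Lemma~\ref{lem:edge} with $F=0$ gives $\omega,\omega'\to0$. By Lemma~\ref{lem:vertex}(ii), the first two vertices therefore converge to $\sqrt t$ and $\sqrt{t'}$ with $t\in P_A$ and $t'\in P_B$. The third converges to a vector $y''$ that agrees up to signs with $\sqrt{t''}$, for some $t''\in P$. Any two of these limits satisfy $D_L\ge M$ for all $L\in\cL$.

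Suppose that $X=\{e~|~y''_e<0\}$ contains a copy $e$ of $i$. One of $t_i$ and $t_i'$ is positive, say $t_i$. Choose a kernel set $L_0$ for $a=0$ that contains $e$. Then $L_0\cup X\in\cL$, whereas \eqref{eq:D} and \eqref{eq:values} give
\[ D_{L_0\cup X}(y'',\sqrt t)=D_{L_0\setminus X}(\sqrt{t''},\sqrt t)\le M-\sqrt{t_i''t_i}<M. \]
So $X$ is empty and $y''=\sqrt{t''}$. A kernel set for $a^\circ$ together with \eqref{eq:between} now gives $t''\in P_A\cup P_B$. Thus the third vertex is eventually near $A$ or near $B$, a contradiction.
\end{proof}

\subsection{Transferring homology}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
Put $\sigma(s)=(\sqrt s+s/2)/N$. Send $(v,A)$ to $\sqrt{t^A(v)}$ with its $\beta^*$ entry changed from $0$ to $\sqrt s$. Send $(v',B)$ to $\sqrt{t^B(v')}$ with its $\alpha^*$ entry changed from $0$ to $\sqrt s$. These vectors have squared norm $T_0+s$.

We claim that for small $s$, the images of any two vertices of a simplex of $\Bx(\sigma(s))$, equal or not, satisfy $D_L\ge M$ for all $L\in\cL$. For nonnegative vectors $D_L$ increases with $L$, so we need only check support sets and kernel sets. On like pairs the values in \eqref{eq:values} are nonnegative, and the changed entry does not decrease $D_L$. On mixed pairs, the value in \eqref{eq:values} for a support set is at least $1$, and the changed entries alter it by $O(\sqrt s)$. For a kernel set on a mixed pair we get exactly $D_L-M=\langle t,t'\rangle_a+\sqrt s+s/2$, which is positive. This proves the claim. Hence for small $s_1<s_2$, radial scaling gives a simplicial map
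\[ \iota\colon\Bx(\sigma(s_1))\to\Sg(T_0+s_2). \]

Let $s_3>s_2$ be small. In $\Sg(T_0+s_3)$, let $K$ be the subcomplex spanned by the vertices near $A$ or $B$, and let $K'$ consist of the simplices that do not have vertices near both sides. By Lemma~\ref{lem:trap} we have $\Sg(T_0+s_3)=K\cup K'$. Let $\Delta$ be the union of the two full simplices on $\Omega\times\{A\}$ and $\Omega\times\{B\}$. By Lemma~\ref{lem:edge}, $\Pi$ is a simplicial map of pairs $(K,K\cap K')\to(\Bx(\sigma(s_3)),\Delta)$. For $k\ge2$ we obtain a homomorphism
\[ H_k(\Sg(T_0+s_3))\to H_k(K\cup K',K')\cong H_k(K,K\cap K')\to H_k(\Bx(\sigma(s_3)),\Delta)\cong H_k(\Bx(\sigma(s_3))). \]

At scale $T_0+s_3$ the image of $(v,A)$ is near $A$, and its vector $\bar t$ is a multiple of $t^A(v)$. The same holds on side $B$. So $\Pi\iota$ is the identity on vertices. It follows that $H_k(\Bx(\sigma(s_1)))\to H_k(\Bx(\sigma(s_3)))$ factors through $H_k(\Sg(T_0+s_2))\to H_k(\Sg(T_0+s_3))$.

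Taking $s_1<s_2<s<s_3$ shows, for small $s$, that $\Sg$ is wild at $T_0+s$ whenever $\Bx$ is wild at $\sigma(s)$. By Theorem~\ref{thm:box} and Lemma~\ref{lem:countable}, $\Bx$ is wild on $(0,\sigma_0)$.
\end{proof}

\section{Lemmas on groups of isometries}\label{sec:lemmas}

The group generated by the $\varepsilon_L$ would impose many inequalities that we do not want. We therefore add coordinates on which the unwanted elements move points far. We then add further coordinates that let us tune the scale.

\subsection{A binary code}

The following construction combines the parity checks of a Hamming code over $\F_8$ with the invertibility of the incidence matrix of the Fano plane. Given linear maps $a\colon\F_2^Q\to U$ and $\chi\colon\F_2^Q\to\F_2$, we call $S\subseteq Q$ a \emph{codeword} if $a(S)=0$. We call $S$ \emph{even} or \emph{odd} according to the value of $\chi(S)$, which need not be the parity of $|S|$.

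\begin{lemma}\label{lem:code}
There is an absolute constant $C_0$ with the following property. Let $\cL$ be a family of subsets of $I$ with $I\in\cL$, and let $m\ge1$. Then there are a finite set $Q$ with $|Q|\equiv2\pmod4$, a vector space $U$ over $\F_2$, and linear maps $a\colon\F_2^Q\to U$, $\chi\colon\F_2^Q\to\F_2$, and $\lambda\colon\F_2^Q\to\F_2^I$ such that:
\begin{enumerate}
\item[(i)] $Q$ is an odd codeword, and $\lambda(Q)=I$.
\item[(ii)] No codeword has one element. The two-element codewords are odd and pairwise disjoint. The map $\lambda$ sends them into $\cL$, and takes each value in $\cL$ on at least $m$ of them.
\item[(iii)] For each $u\in U\setminus\{0\}$ and $j\in\F_2$ there is a $q\in Q$ with $a(q)=u$ and $\chi(q)=j$.
\item[(iv)] Each $q\in Q$ lies in an even three-element codeword $S$ with $\lambda(S)=I$.
\item[(v)] Suppose $x\in\R^Q$ satisfies $\sum_{q\in S}x_q^2>3$ for every odd codeword $S$ with $\lambda(S)=\emptyset$. Then $w=|x|^2-|Q|$ is positive, and $\sum_q|x_q^2-1|\le C_0w$.
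\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=\F_8^k$ with $k$ large, and let $Q=(U\setminus\{0\})\times\F_2$. Put $a(u,j)=u$ and $\chi(u,j)=j$. By a \emph{line} we mean a one-dimensional $\F_8$-subspace; the number of lines is odd. Assign a set $L_E\in\cL$ to each line $E$, so that each member of $\cL$ is used at least $m$ times, and $I$ is the only member used an odd number of times. Choose $\F_2$-linear maps $f_E\colon E\to\F_2^I$ independently and uniformly at random, and put
\[ \lambda(u,j)=f_E(u)+(1+j)L_E\qquad\mbox{for }u\in E\setminus\{0\}. \]
The two-element codewords are the sets $\{(u,0),(u,1)\}$, on which $\lambda$ equals $L_E$. This gives (ii). Summing over all $u$ gives (i), and (iii) is clear.

For (iv), let $q=(u,j)$ with $u\in E$. In each of the $\nu=(8^{k-1}-1)/7$ two-dimensional $\F_8$-subspaces containing $E$, choose some $u'\notin E$. Then $\{q,(u',j),(u+u',0)\}$ is an even codeword. The $2\nu$ lines through the vectors $u'$ and $u+u'$ are distinct and differ from $E$. So the values of $\lambda$ on these $\nu$ codewords are independent and uniform. Hence (iv) fails with probability at most $|Q|(1-2^{-|I|})^\nu$, which is less than $1$ for large $k$.

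For (v), fix a line $E$. Its seven nonzero vectors form a Fano plane. The $14$ elements of $Q$ over them contain $28$ odd three-element codewords, and $\lambda$ vanishes on all of these. Put $\xi_q=x_q^2-1$. The $28$ linear forms $\sum_{q\in S}\xi_q$ are positive, and they add up to six times the sum of the $14$ numbers $\xi_q$.

These forms have no common nonzero root. Indeed, if the four forms over a triple $u_1+u_2+u_3=0$ vanish, then $\xi_{(u_l,0)}=\xi_{(u_l,1)}$ for each $l$ and $\sum_l\xi_{(u_l,0)}=0$; and the incidence matrix of the Fano plane is invertible over $\R$. Therefore $0<\sum|\xi_q|\le C_0\sum\xi_q$ on these $14$ elements, with $C_0$ absolute. Now sum over $E$.
\end{proof}

\subsection{Rotation groups in four dimensions}

For an even integer $p\ge2$, let $\Gamma_p$ be the group of all maps of $\C^2$ of the form
\[ (z_1,z_2)\mapsto(\zeta_1z_1,\zeta_2z_2)\quad\mbox{or}\quad(z_1,z_2)\mapsto(\zeta_1\bar z_1,\zeta_2\bar z_2),\qquad|\zeta_1|=|\zeta_2|=1,\quad\zeta_1\zeta_2^{p-1}=\pm1. \]
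Define a homomorphism $\chi\colon\Gamma_p\to\F_2$ by $\zeta_1\zeta_2^{p-1}=(-1)^\chi$, and call elements even or odd accordingly. The map $-1$ is even. Requiring $\zeta_2$ to be a $2^j$-th root of unity gives an increasing sequence of finite $2$-subgroups whose union is dense. Put
\[ \kappa_p=\frac1{\sin^2(\pi/2p)}\qquad\mbox{and}\qquad o_p=\sqrt{3\kappa_p/p}\,\bigl(1,\sqrt{p-1}\bigr)\in\C^2, \]
so that $|o_p|^2=3\kappa_p$.

\begin{lemma}\label{lem:rotation}
There is a $p_0$ such that the following hold for all even $p\ge p_0$.
\begin{enumerate}
\item[(i)] We have $\frac14|o_p-go_p|^2\ge3$ for all odd $g\in\Gamma_p$.
\item[(ii)] If $\frac14|z-gz|^2>3$ for all odd $g\in\Gamma_p$, then $w=|z|^2-3\kappa_p$ is positive. If in addition $w\le1$, then $\dist(z,\Gamma_po_p)^2\le w/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide all vectors by $\sqrt3$, and $w$ by $3$, so that the threshold becomes $1$. Write $\kappa=\kappa_p$, $(n_1,n_2)=(1,p-1)$, and $t_l^0=\kappa n_l/p$.

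For (i) we must show that $\sum_lt_l^0\sin^2(\theta_l/2)\ge1$ whenever $n_1\theta_1+n_2\theta_2\equiv\pi\pmod{2\pi}$. This follows from the inequality $\sum_{j=1}^p\cos\phi_j\le p\cos(\pi/p)$ for angles with $\sum_j\phi_j\equiv\pi\pmod{2\pi}$. To prove that inequality, extend the $\phi_j$ periodically and put $u_j=e^{i(\phi_1+\cdots+\phi_j)}$, so that $u_{j+p}=-u_j$. The shift on such sequences is unitary, and its eigenvalues are the $p$-th roots of $-1$. Hence $\mathrm{Re}\sum_{j=1}^pu_{j+1}\bar u_j\le p\cos(\pi/p)$.

For (ii), note that $z_1z_2\neq0$, since otherwise an odd element fixes $z$. After applying an element of $\Gamma_p$, we may assume that $z=e^{i\phi/p}(\sqrt{t_1},\sqrt{t_2})$ with $0\le\phi\le\pi/2$ and $t_1+t_2=\kappa+w$. The odd element $z\mapsto e^{i\pi/p}\bar z$ gives
\[ 1<(\kappa+w)\sin^2\frac{\pi-2\phi}{2p}=(\kappa+w)\Bigl(\frac1\kappa-\sin\frac\phi p\,\sin\frac{\pi-\phi}p\Bigr). \]
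So $w>0$. Assume from now on that $w\le1$. Since $\kappa$ has order $p^2$, the same inequality gives $\phi=O(w/\kappa)$. Hence $z$ is within $O(w/\kappa)$ of $(\sqrt{t_1},\sqrt{t_2})$.

Next put $b=p^2/\sum_l(n_l^2/t_l)$ and $d=\frac12\sin(\pi/p)$, so that $d^2=\kappa^{-1}(1-\kappa^{-1})$. The numbers $\delta_l=2d\bigl(\frac{bn_l}{pt_l}-1\bigr)$ satisfy $\sum_ln_l\delta_l=0$. Therefore the rotation by the angles $\pi/p+\delta_l$ is odd. The function $\sin^2(\theta/2)$ has derivative $d$ at $\pi/p$, and its second derivative is at most $\frac12$. It follows that
\[ 1<\sum_lt_l\Bigl(\frac1\kappa+d\delta_l+\frac{\delta_l^2}4\Bigr)=\frac{\kappa+w}\kappa+d^2(b-\kappa-w). \]
This simplifies to $b>\kappa-w/(\kappa-1)$. So, uniformly in $z$ as $p\to\infty$,
\[ \sum_l\Bigl(\sqrt{t_l}-\sqrt{t_l^0}\Bigr)^2\Bigl(1+\sqrt{t_l^0/t_l}\Bigr)^2=\sum_l\frac{(t_l-t_l^0)^2}{t_l}=w+\frac{\kappa(\kappa-b)}b\le(1+o(1))w. \]
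In particular $\sqrt{t_l}-\sqrt{t_l^0}$ is bounded. As $t_l^0\to\infty$, we get $t_l^0/t_l\to1$, and therefore $\sum_l(\sqrt{t_l}-\sqrt{t_l^0})^2\le(\frac14+o(1))w$. Together with the estimate for $\phi$, this proves (ii).
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\epsilon>0$, and let $N$ be sufficiently large in terms of $\epsilon$. Then every open interval of length $\epsilon$ that lies far enough to the right contains a sum $\kappa_{p_1}+\cdots+\kappa_{p_N}$ with all $p_\nu\ge p_0$ even.
\end{lemma}

\begin{proof}
We have $\kappa_{2j}=16j^2/\pi^2+\frac13+o(1)$. Given a large integer $l$, put $j=\lfloor\sqrt l/2\rfloor$, and use Lagrange's theorem to write $l-4j^2=a_1^2+\cdots+a_4^2$. Then $a_i=O(\sqrt j)$, and the eight numbers $\kappa_{2(j\pm a_i)}$ add up to $32l/\pi^2+\frac83+o(1)$ as $l\to\infty$.

Fix distinct even $p,p'\ge p_0$. The number $\kappa_p-\kappa_{p'}$ is algebraic and nonzero. As $\pi$ is transcendental, it is an irrational multiple of $32/\pi^2$. So for large $N$, the sums of $N-8$ terms taken from $\{\kappa_p,\kappa_{p'}\}$ are $\frac\epsilon4$-dense modulo $32/\pi^2$. Adding the eight terms above proves the lemma.
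\end{proof}

\section{Vietoris--Rips complexes of spheres of large dimension}\label{sec:VR}

Take $I$, $\cL$, $T_0$, and $s_0$ from Theorem~\ref{thm:sign}, with threshold $1$. Since $T_0<3$, we can choose an integer $m\ge6C_0$ with
\begin{equation}\label{eq:m}
\frac16+\frac{C_0}m<\frac1{2T_0}.
\end{equation}
Apply Lemma~\ref{lem:code} with this $m$. Given even integers $p_1,\ldots,p_N\ge p_0$, identify
\[ \R^{n+1}=\R^I\oplus\R^Q\oplus(\C^2)^N,\qquad n+1=|I|+|Q|+4N, \]
and write points as $\xi=(y,x,z)$. Put $\Gamma=\prod_\nu\Gamma_{p_\nu}$ and $o=(o_{p_1},\ldots,o_{p_N})$, and let $\chi\colon\Gamma\to\F_2$ be the sum of the parities of the factors.

For a codeword $S$ and $g\in\Gamma$, consider the isometry
\[ [S,g]=(\varepsilon_{\lambda(S)},\varepsilon_S,g), \]
and give it the parity $\chi(S)+\chi(g)$. The even isometries form an approximable group $G$. By Lemma~\ref{lem:code}(i) the antipodal map is $[Q,-1]$, which is odd. So the set of odd isometries is $-G$.

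Let $\Lambda=|Q|+3\sum_\nu\kappa_{p_\nu}$. Define an increasing function $r(T)\in(0,\pi)$ by
\begin{equation}\label{eq:scale}
(\Lambda+T)\cos^2\frac{r(T)}2=3.
\end{equation}
At scale $r(T)$ we identify $S^n$ radially with the sphere $|\xi|^2=\Lambda+T$. Two points $\xi,\xi'$ of this sphere make an angle less than $r(T)$ if and only if $\frac14|\xi+\xi'|^2>3$. Therefore a nonempty finite set $\tau$ is a simplex of $\VR^G(r(T))$ if and only if
\begin{equation}\label{eq:adjacent}
\tfrac14\bigl|\xi-[S,g]\xi'\bigr|^2>3\qquad\mbox{for all odd $[S,g]$ and all $\xi,\xi'\in\tau$, including $\xi=\xi'$.}
\end{equation}

\begin{proposition}\label{prop:group}
There is an $s_*>0$, independent of $N$ and of $p_1,\ldots,p_N$, such that $\VR^G$ is wild on $\bigl(r(T_0),r(T_0+s_*)\bigr)$.
\end{proposition}

\begin{proof}
Write $T=T_0+s$ with $s>0$ small. All constants below, and all smallness conditions on $s$, are independent of $N$ and the $p_\nu$.

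\emph{The map from the sign complex.} Let $y$ and $y'$ lie in a simplex of a sign complex, and put $\xi=(y,\one,o)$ and $\xi'=(y',\one,o)$. We claim that $\frac14|\xi-[S,g]\xi'|^2\ge3$ for every odd $[S,g]$. If some factor of $g$ is odd, this follows from Lemma~\ref{lem:rotation}(i). Otherwise $S$ is odd, and the coordinates in $\R^Q$ contribute $|S|$. By Lemma~\ref{lem:code}(ii), either $|S|\ge3$, or $|S|=2$ and the coordinates in $\R^I$ contribute $D_{\lambda(S)}(y,y')>1$. This proves the claim. So for $T_1<T_2$, radial scaling gives a simplicial map
\[ \iota\colon\Sg(T_1)\to\VR^G(r(T_2)). \]

\emph{The vertices.} Let $\xi=(y,x,z)$ be a vertex of $\VR^G(r(T))$, and put $w=T-|y|^2$. By \eqref{eq:adjacent}, Lemma~\ref{lem:code}(v) applies to $x$, and Lemma~\ref{lem:rotation}(ii) applies to each factor of $z$. The number $w$ is the sum of the positive excesses in those lemmas.

For $L\in\cL$, average \eqref{eq:adjacent} over the isometries $[S,1]$ for $m$ disjoint two-element codewords $S$ with $\lambda(S)=L$. This gives $D_L(y,y)>1-C_0w/m$. By the definition of $T_0$,
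\[ T_0+s-w=|y|^2\ge T_0(1-C_0w/m)\ge T_0-w/2. \]
Hence $w\le2s$. The same two lemmas now show that for $X=\{q~|~x_q<0\}$ and some $g\in\Gamma$,
\begin{equation}\label{eq:close}
|x-\varepsilon_X\one|\le C_0w\qquad\mbox{and}\qquad|z-go|^2\le w/3.
\end{equation}
We define the \emph{label} of $\xi$ to be $(a(X),\chi(X)+\chi(g))\in U\times\F_2$. It does not depend on the choice of $g$, by Lemma~\ref{lem:rotation}(i).

\emph{Adjacent vertices have the same label.} Let $\xi'$ be another vertex, with data $w'$, $X'$, $g'$, and put $X_0=X+X'$. If $S$ is a codeword with $|S+X_0|\le2$, then \eqref{eq:close} gives
\begin{equation}\label{eq:labels}
\tfrac14\bigl|\xi-[S,gg'^{-1}]\xi'\bigr|^2=D_{\lambda(S)}(y,y')+|S+X_0|+O(s).
\end{equation}
Note also that $D_L(y,y')+D_{L+I}(y,y')=\frac12(|y|^2+|y'|^2)\le T$ for every $L\subseteq I$.

Suppose the labels differ. If $a(X_0)=0$, then $[X_0,gg'^{-1}]$ is odd, and the value of \eqref{eq:labels} for $S=X_0$ is at most $T+O(s)<3$. If $a(X_0)\neq0$, use Lemma~\ref{lem:code}(iii) to choose $q$ so that $S=X_0+\{q\}$ is a codeword and $[S,gg'^{-1}]$ is odd. Let $S'$ be the codeword through $q$ from Lemma~\ref{lem:code}(iv). Then $[S+S',gg'^{-1}]$ is also odd. The values of \eqref{eq:labels} for $S$ and $S+S'$ add up to at most $T+1+2+O(s)<6$. In either case \eqref{eq:adjacent} fails, so $\xi$ and $\xi'$ are not adjacent. Hence the vertices with label zero span a union $K(T)$ of connected components of $\VR^G(r(T))$.

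\emph{The map to the sign complex.} Call a vertex \emph{normal} if \eqref{eq:close} holds with $X=\emptyset$ and $g=1$. If $\xi$ has label zero, then $[X,g]\in G$ and $[X,g]^{-1}\xi$ is normal. For each vertex $\xi$ of $K(T)$, choose a normal vertex $(y,x,z)$ in its $G$-orbit, taking $\xi$ itself if it is normal. Put $\Pi(\xi)=\hat y=\sqrt T\,y/|y|$. We claim that $\Pi$ is a simplicial map $K(T)\to\Sg(T)$.

Condition \eqref{eq:adjacent} depends only on $G$-orbits. So let $(y,x,z)$ and $(y',x',z')$ be normal vertices that are adjacent or equal, and put $u=w+w'\in(0,4s]$. By \eqref{eq:close} we have $|x-x'|\le C_0u$ and $\frac14|z-z'|^2\le u/6$. For a two-element codeword $S$ with $\lambda(S)=L$, condition \eqref{eq:adjacent} for $[S,1]$ reads
\[ 3<D_L(y,y')+\sum_{q\in S}x_qx'_q+\tfrac14|x-x'|^2+\tfrac14|z-z'|^2. \]
Use $x_qx_q'\le\frac12(x_q^2+x_q'^2)$, and average over $m$ disjoint such codewords. By Lemma~\ref{lem:code}(v),
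\[ D_L(y,y')>1-u\Bigl(\frac16+\frac{C_0}m+C_0^2u\Bigr). \]
On the other hand, since $|y|+|y'|\ge1$ and $|y||y'|\le T-u/2$, we have
\[ D_L(y,y')=\tfrac14(|y|-|y'|)^2+\frac{|y||y'|}TD_L(\hat y,\hat y')\le u^2+\Bigl(1-\frac u{2T}\Bigr)D_L(\hat y,\hat y'). \]
If $D_L(\hat y,\hat y')\le1$, these two inequalities would give $\frac1{2T}<\frac16+\frac{C_0}m+(C_0^2+1)u$. For small $s$ this contradicts \eqref{eq:m}. So $D_L(\hat y,\hat y')>1$ for all $L\in\cL$, as claimed.

\emph{Conclusion.} Choose $s_*<\min\{s_0,1\}$ so that all of the above holds for $s<s_*$. Let $T_0<T_1<T_2<T_3<T_0+s_*$. At scale $r(T_3)$ the vertex $\iota(y)$ is $\sqrt{1+\theta}\,(y,\one,o)$ for some $0<\theta<1$. It is normal, because $|z-o|^2\le\theta^2|o|^2/4$ while $w\ge\theta|o|^2$. Hence the image of $\iota$ lies in $K(T_3)$, and $\Pi\iota$ is the inclusion $\Sg(T_1)\hookrightarrow\Sg(T_3)$.

Since $K(T_3)$ is a union of components, $H_k(\Sg(T_1))\to H_k(\Sg(T_3))$ factors through $H_k(\VR^G(r(T_2)))\to H_k(\VR^G(r(T_3)))$. Taking $T_1<T_2<T<T_3$ shows that $\VR^G$ is wild at $r(T)$ whenever $\Sg$ is wild at $T$. Theorem~\ref{thm:sign} completes the proof.
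\end{proof}

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ there are a number $R_n<\pi$ and a countable set $E_n$ with the following property. If $r\in(R_n,\pi)\setminus E_n$, then for infinitely many $k$ there are scales $s<r<t$ such that
\[ H_k(\vrcless{S^n}{s})\to H_k(\vrcless{S^n}{t}) \]
is nonzero. Consequently, for every such $r$,
\begin{itemize}
\item $\vrc{S^n}{r}$ has nonzero homology in infinitely many dimensions, and so it is not homotopy equivalent to any finite-dimensional CW complex;
\item for no $\tilde r\neq r$ is the inclusion between $\vrc{S^n}{r}$ and $\vrc{S^n}{\tilde r}$ a homotopy equivalence.
\end{itemize}
\end{theorem}

\begin{proof}
We treat each residue class of $n$ modulo $4$ separately. Choose $I$ in Theorem~\ref{thm:sign} with $|I|+2\equiv n+1\pmod4$, and then fix $Q$ and $s_*$ as above. Every large $n$ in the class satisfies $n+1=|I|+|Q|+4N$ with $N$ large.

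By Propositions~\ref{prop:group} and~\ref{prop:smith} and by \eqref{eq:scale}, each choice of $p_1,\ldots,p_N$ shows that $\vrcless{S^n}{-}$ is wild on the interval of scales $r$ with
\[ \Lambda+T_0<\frac3{\cos^2(r/2)}<\Lambda+T_0+s_*. \]
By Lemma~\ref{lem:dense} with $\epsilon=s_*/3$, the intervals $(\Lambda+T_0,\Lambda+T_0+s_*)$ cover all sufficiently large real numbers. There are countably many of them. So $\vrcless{S^n}{-}$ is wild on $(R_n,\pi)$ for some $R_n<\pi$, which is the first assertion.

The inclusion $\vrcless{S^n}{s}\hookrightarrow\vrcless{S^n}{t}$ factors through $\vrc{S^n}{r}$ with either convention. This gives the first consequence. The second follows because, by \eqref{eq:factor}, an inclusion between different scales is zero on homology in all large dimensions.
\end{proof}

\begin{theorem}\label{thm:samples}
Let $n$ and $r$ be as in Theorem~\ref{thm:main}. For every $m$ there is an $\epsilon>0$ such that, for every $\epsilon$-dense subset $X\subseteq S^n$, the complex $\vrc{X}{r}$ has nonzero homology in at least $m$ different dimensions.
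\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, if $s<r<t$ are close enough to $r$, then $H_k(\vrc{S^n}{s})\to H_k(\vrc{S^n}{t})$ is nonzero for at least $m$ values of $k$. For $2\epsilon<r-s$, these maps factor through $H_k(\vrc{X}{r})$ by \eqref{eq:factor}.
\end{proof}

\section{Conclusions}

The dimension $n$ produced by our construction is very large, and we have not estimated it. The smallest $n$ for which $\vrcless{S^n}{-}$ is wild at some scale is unknown. In particular, our argument says nothing about the two conjectures of Adams, Bush, and Virk for $S^2$ or $S^3$. We also do not know whether $R_n$ can be taken to approach $\pi/2$ as $n\to\infty$, or whether the countable set $E_n$ is needed. Finally, Theorem~\ref{thm:main} shows that the inclusions fail to be homotopy equivalences, but it does not decide whether the complexes $\vrcless{S^n}{r}$ realize uncountably many abstract homotopy types.

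\end{document}
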